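\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,enumerate}

\def\IR{\mathbb R}
\def\IN{\mathbb N}
\def\ZF{\mathbf{ZF}}
\def\AC{\mathbf{AC}}
\def\DC{\mathbf{DC}}
\def\BPI{\mathbf{BPI}}
\def\ACD{\mathbf{AC}(\IN)}
\def\ACDF{\mathbf{AC}(\IN,\mathbf{fin})}
\def\ACE{\mathbf{AC}(\IN,\mathbf{Euc})}
\def\MCS{\mathbf{M}(C,S)}
\def\TB{\mathbf{TB}}
\def\AUc{\mathbf{A1}}
\def\AH{\mathbf{A2}}
\def\AHb{\mathbf{A3}}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cN{\mathcal N}
\def\cS{\mathcal S}
\def\cC{\mathcal C}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{question}{Question}
\theoremstyle{remark}
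\newtheorem{remark}{Remark}

\begin{document}
\title{Choice of orthonormal bases and weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morillon derived from countable choice that the closed unit ball of a uniformly convex Banach space is compact in the convex topology. We determine the exact strength of this statement over $\ZF$. It is equivalent to its special case for Hilbert spaces, to the possibility of choosing orthonormal bases in a sequence of Euclidean spaces, to the separability of compact metric spaces, and to the compactness of complete totally bounded metric spaces. It therefore lies strictly between countable choice and countable choice for finite sets. We also prove in $\ZF$ that uniformly convex spaces have the continuous Hahn-Banach property, so that their convex topology is the weak topology. Both results extend to all Banach spaces whose James trees have an ordinal rank.
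\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\subsection{Presentation of the results}
Our base theory is $\ZF$, and every use of a choice principle is indicated. All vector spaces are real. For a normed space $E$, we write $B_E$ for the closed unit ball and $E'$ for the continuous dual. The \emph{convex topology} of $E$ is the coarsest topology in which all norm-closed convex sets are closed. It contains the weak topology. Following \cite{Mo08}, consider three statements:
\begin{itemize}
\item $\AUc$: for every uniformly convex Banach space $E$, the ball $B_E$ is compact in the convex topology.
\item $\AH$: for every Hilbert space $H$, the ball $B_H$ is weakly compact.
\item $\AHb$: for every set $I$, the ball $B_{\ell^2(I)}$ is weakly compact.
\end{itemize}
Delhomm\'e and Morillon \cite{DeMo} obtained $\AUc$ from Dependent Choices, and Fremlin \cite[566P]{Fr} obtained $\AH$ from countable choice. Morillon then proved that countable choice implies a general criterion of compactness, and through it $\AUc$ \cite[Theorems~1 and~3]{Mo08}. She asked whether $\AH \Rightarrow \AUc$, whether $\AHb \Rightarrow \AH$, and whether countable choice for finite sets implies $\AHb$ \cite[Question~2]{Mo08}. She answered the third question positively in \cite{Mo10}. To our knowledge the first two have remained open.

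We replace countable choice by the following principle, where a \emph{Euclidean space} is a finite-dimensional inner product space.
\begin{quote}
$\ACE$: \emph{For every sequence $(W_n)_{n\in\IN}$ of Euclidean spaces, there is a sequence $(\beta_n)_{n \in \IN}$ such that each $\beta_n$ is an ordered orthonormal basis of $W_n$.}
\end{quote}
Our main result (Theorem~\ref{theo:main} in Section~\ref{subsec:main}) is that $\AUc$, $\AH$ and Morillon's criterion are all \emph{equivalent} to $\ACE$, and also to the separability of compact metric spaces. The hypothesis is thus strictly weakened, and it cannot be weakened further. It follows that $\AH$ implies $\AUc$ and that $\AHb$ does not imply $\AH$ (Corollary~\ref{cor:indep}).

We also enlarge the class of spaces. Call a normed space \emph{ranked} if its trees of finite James sequences have ordinal ranks (Definition~\ref{def:ranked}). Uniformly convex spaces are ranked, and with the full Axiom of Choice the ranked Banach spaces are exactly the reflexive ones. We prove in $\ZF$ that a ranked Banach space has the continuous Hahn-Banach property, is reflexive, and has a closely convex-compact ball (Theorem~\ref{theo:HB} in Section~\ref{subsec:HB}). The weak compactness of all these balls is one more equivalent of $\ACE$.

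Two constructions make this possible, and neither uses any choice. The first attaches to a totally bounded metric space a sequence of Euclidean spaces which approximate it (Section~\ref{sec:tb}). The second refines a filter on a ranked space until it behaves like a filter on a totally bounded set (Section~\ref{sec:ranked}).

\subsection{The other principles involved}
\subsubsection{Forms of $\AC$}
We write $\DC$ for Dependent Choices, $\ACD$ for countable choice, $\ACDF$ for countable choice from finite sets, and $\BPI$ for the Boolean Prime Ideal axiom (see \cite{HoRu}). Then $\DC \Rightarrow \ACD \Rightarrow \ACE$. Moreover $\BPI$ implies $\AUc$ but not $\ACD$ (see \cite[Theorem~3]{Mo08}).

\subsubsection{Compact metric spaces}
We shall use two statements on metric spaces. Completeness is defined in Section~\ref{subsec:filters}.
\begin{quote}
$\MCS$: \emph{Every compact metric space is separable.}

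\noindent $\TB$: \emph{Every complete totally bounded metric space is compact.}
\end{quote}
By a theorem of Keremedis and Tachtsis, $\MCS$ is equivalent to choice for sequences of non-empty compact metric spaces (see \cite[Section~2.2]{KTW}). Keremedis, Tachtsis and Wajch showed that $\ACDF$ does not imply $\MCS$ in $\ZF$ \cite[Proposition~5.1]{KTW}.

\subsubsection{Hahn-Banach}
A normed space $E$ has the \emph{continuous Hahn-Banach property} (\emph{CHB}) if, whenever $p:E\to\IR$ is continuous and sublinear, every linear form dominated by $p$ on a subspace extends to a linear form dominated by $p$ on $E$. In $\ZF$ this was known for uniformly convex Banach spaces whose norm is G\^ateaux-differentiable \cite{DoMo} and for uniformly smooth spaces \cite{AlMo}. We have not found the case of an arbitrary uniformly convex space in the literature.

\section{Compactness and total boundedness}\label{sec:tb}
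\subsection{Filters and metric spaces}\label{subsec:filters}
\subsubsection{Filters}
A \emph{filter on} a set $Z$ is a proper filter of $\mathcal P(Z)$. As in \cite{Mo08}, a set $S \subseteq Z$ is \emph{$\cG$-stationary} if it meets every member of the filter $\cG$. In that case $\cG|S$ denotes the filter generated by $\cG\cup\{S\}$. When a finite union is stationary, one of its terms is stationary. For a bounded function $u:Z\to\IR$, put $\limsup_{\cG}u:=\inf_{A\in\cG}\sup_A u$.

A \emph{cluster point} of a filter on a topological space is a point whose neighbourhoods are all stationary. A space is compact if and only if every filter on it has a cluster point. A metric space is \emph{complete} if every filter containing sets of arbitrarily small diameter converges. This is the notion used in \cite{Mo08} and \cite{BFK}, and it applies to Banach and Hilbert spaces. Compact metric spaces are complete and totally bounded. We write $B(x,r)$ for a closed ball.

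\subsubsection{Facts available in $\ZF$}
We freely make finitely many choices. The cube $[-1,1]^{\IN}$ is compact, and so are the closed bounded subsets of finite-dimensional spaces. A linear form dominated by a sublinear functional has a dominated extension over finitely many further dimensions. Every inner product space has a Hilbert completion, and the projection theorem and the Riesz representation theorem hold in Hilbert spaces \cite[Sections~1 and~2]{BFK}.

An object is \emph{definable from} some data if a fixed formula specifies it in terms of these data. Such a construction can be iterated without choice.

\subsubsection{Nets and Lipschitz functions}
\begin{notation}
Let $(Y,\rho)$ be a non-empty pseudometric space. We denote by $\Lambda(Y)$ the set of $1$-Lipschitz functions $Y\to[-1,1]$, with the uniform metric. If $Y$ is totally bounded and $k\ge1$, let $n_k$ be the least $n$ for which some $(y_1,\dots,y_n)\in Y^n$ satisfies $Y=\bigcup_i B(y_i,1/k)$. Let $\cN_k$ be the set of \emph{all} such tuples of length $n_k$.
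\end{notation}

\begin{lemma}\label{lem:lip}
The space $\Lambda(Y)$ is complete. If $A\subseteq Y$ is covered by finitely many balls of radius $\varepsilon$, then $\Lambda(Y)$ is a finite union of sets within each of which any two functions differ by at most $3\varepsilon$ on $A$. In particular, if $Y$ is totally bounded then so is $\Lambda(Y)$.
\end{lemma}
\begin{proof}
A Cauchy filter converges pointwise, and hence uniformly, to an element of $\Lambda(Y)$. For the second assertion, split $[-1,1]$ into finitely many intervals of length at most $\varepsilon$. Sort the functions according to the intervals containing their values at the centres of the balls.
\end{proof}

\subsection{A definable linear minorant}
A sublinear functional $q$ on a vector space gives a seminorm $|x|_q:=\max(q(x),q(-x))$. Every linear form $f\le q$ satisfies $|f(x)|\le|x|_q$.

\begin{lemma}\label{lem:minorant}
Let $q$ be a sublinear functional on a vector space $V$. Let $Y$ be a non-empty subset which spans $V$ and is totally bounded for $|\cdot|_q$. Then there is a linear form $f^*\le q$ on $V$, definable from $(V,q,Y)$.
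\end{lemma}
\begin{proof}
We minimize a strictly convex energy. Let $n_k$ and $\cN_k$ refer to $(Y,|\cdot|_q)$, and let $M:=\sup_{y\in Y}|y|_q<\infty$. The letters $F,F'$ denote finite-dimensional subspaces of $V$. The set $K_F$ of linear forms on $F$ dominated by $q$ is non-empty, convex and compact. For $f\in K_F$ put
$$e_{F,k}(f):=\sup\Big\{\frac1{n_k}\sum_{i=1}^{n_k}f(y_i)^2:\ (y_i)\in\cN_k\cap F^{n_k}\Big\},\qquad e_F:=\sum_{k\ge1}2^{-k}e_{F,k},$$
with $\sup\varnothing=0$. These functions are convex and lower semicontinuous, with values in $[0,M^2]$. Let $m_F:=\min_{K_F}e_F$ and $m:=\sup_Fm_F$. Then
$$S_F:=\{f\in K_F: e_F(f)\le m\}$$
is non-empty. If $F\subseteq F'$ and $f\in K_{F'}$, then $e_F(f_{\restriction F})\le e_{F'}(f)$. Hence $m_F\le m_{F'}$, and restriction maps $S_{F'}$ into $S_F$.

Suppose that $\cN_k\cap F^{n_k}\ne\varnothing$, that $y\in Y\cap F$, and that $f,g\in S_F$. We claim that
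\begin{equation}\label{eq:osc}
|f(y)-g(y)|\le \frac2k+2\sqrt{2^kn_k(m-m_F)}.
\end{equation}
We may assume that $t:=|f(y)-g(y)|-2/k$ is positive. Every tuple in $\cN_k\cap F^{n_k}$ has a term $y_i$ with $|y-y_i|_q\le1/k$, and then $|f(y_i)-g(y_i)|\ge t$. Let $h:=(f+g)/2$. From $h^2=(f^2+g^2)/2-(f-g)^2/4$ we get
$$e_{F,k}(h)\le\frac{e_{F,k}(f)+e_{F,k}(g)}2-\frac{t^2}{4n_k}.$$
The other terms of $e_F$ are convex, so $m_F\le e_F(h)\le m-2^{-k}t^2/(4n_k)$. This proves \eqref{eq:osc}.

For $x\in V$, the non-empty sets $I_F(x):=\{f(x):f\in S_F\}$, where $F\ni x$, decrease as $F$ grows. If $x\in Y$, their diameters tend to $0$: in \eqref{eq:osc}, take first $k$ large and then $F$ large. Since $Y$ spans $V$, the same holds for every $x$. Let $f^*(x)$ be the only point common to the closures of the sets $I_F(x)$. On any finite subset of $V$, the function $f^*$ is approximated arbitrarily well by members of $S_F$ with $F$ large. It is therefore linear and dominated by $q$.
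\end{proof}

\subsection{Approximation by Euclidean spaces}
In this subsection $(X,d)$ is a non-empty totally bounded metric space, and $n_k$, $\cN_k$ refer to $X$. Let $V$ be the algebra of Lipschitz functions $X\to\IR$, all of which are bounded.

\subsubsection{A strictly positive mean}
Averaging over nets of minimal size is a classical way of constructing Haar measure (see \cite[Chapter~1]{MiSc}). Lemma~\ref{lem:minorant} lets us do it without choosing the nets.

\begin{lemma}\label{lem:mean}
There is a positive linear form $\mu$ on $V$ with $\mu(1)=1$ and the following property: if $g\in V$, $g\ge0$, and $g\ge t$ on some ball $B(x,1/k)$, then $\mu(g)\ge t\,2^{-k}/n_k$.
\end{lemma}
\begin{proof}
The functional
$$q(g):=\sum_{k\ge1}2^{-k}\sup_{(x_i)\in\cN_k}\frac1{n_k}\sum_{i=1}^{n_k}g(x_i)$$
is sublinear, and $|g|_q\le\sup|g|$. By Lemmas~\ref{lem:lip} and~\ref{lem:minorant} with $Y=\Lambda(X)$, there is a linear form $\mu\le q$. Since $q(\pm1)=\pm1$, we have $\mu(1)=1$. Moreover
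$$\mu(g)\ge-q(-g)=\sum_{k\ge1}2^{-k}\inf_{(x_i)\in\cN_k}\frac1{n_k}\sum_{i=1}^{n_k}g(x_i).$$
So $\mu$ is positive. The last assertion holds because every tuple of $\cN_k$ has a term in $B(x,1/k)$.
\end{proof}

\subsubsection{The embedding}
We now produce finite-dimensional spaces as eigenspaces of an integral operator, as in the proof of the Peter-Weyl theorem.

\begin{theorem}\label{theo:embed}
There are a Hilbert space $H$, an increasing sequence $(W_n)_{n\ge1}$ of finite-dimensional subspaces of $H$, and a $1$-Lipschitz injection $\varphi$ of $X$ into the closure $H_0$ of $\bigcup_nW_n$, such that $\varphi^{-1}$ is uniformly continuous on $\varphi[X]$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mean}, $\mu(g^2)>0$ for every non-zero $g\in V$. So $\langle g,h\rangle:=\mu(gh)$ is an inner product on $V$. Let $H$ be the completion, and let $\varphi(x):=d(x,\cdot)$. Then $\varphi$ is $1$-Lipschitz and $\|\varphi(x)\|\le D:=\diam X$. If $d(x,y)\ge3/k$, then $\varphi(y)-\varphi(x)\ge1/k$ on $B(x,1/k)$, whence
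$$\|\varphi(x)-\varphi(y)\|^2\ge k^{-2}2^{-k}/n_k.$$
Thus $\varphi$ is injective with a uniformly continuous inverse.

For $u\in H$, the function $\tilde u:x\mapsto\langle\varphi(x),u\rangle$ belongs to $V$, and $|\tilde u|\le D\|u\|$. So $b(u,v):=\mu(\tilde u\tilde v)$ is a bounded, symmetric, positive semidefinite bilinear form on $H$. Write $b(u,v)=\langle Tu,v\rangle$, with $T$ a bounded symmetric operator. For orthonormal vectors $e_1,\dots,e_r$, Bessel's inequality gives
\begin{equation}\label{eq:trace}
\sum_{j=1}^r b(e_j,e_j)=\mu\Big(\sum_{j=1}^r\tilde e_j^{\,2}\Big)\le D^2.
\end{equation}
Let $W_n$ be the span of the eigenvectors of $T$ with eigenvalue at least $1/n$. The span of finitely many such eigenvectors has an orthonormal basis made of such eigenvectors. Hence $\dim W_n\le nD^2$ by \eqref{eq:trace}.

It remains to prove that $\varphi[X]\subseteq H_0$. The space $H_0^\perp$ is $T$-invariant. Fix $u\in H_0^\perp$, and let $L\subseteq H_0^\perp$ be the closed span of $u,Tu,T^2u,\dots$ This space is $T$-invariant, and the Gram-Schmidt process gives it a finite or countable orthonormal basis $(e_j)$. The ball $B_L$ is weakly compact, being homeomorphic to a closed subset of $[-1,1]^{\IN}$. Let $P_r$ be the orthogonal projection onto the span of the $e_j$ with $j\le r$. For $v\in B_L$, the Cauchy-Schwarz inequality gives
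$$b(v-P_rv,v-P_rv)\le\sum_{j>r}b(e_j,e_j),$$
and the right side tends to $0$ by \eqref{eq:trace}. So $v\mapsto b(v,v)^{1/2}$ is a uniform limit of weakly continuous functions on $B_L$. Consequently $b(v,v)$ attains a maximum $\lambda$ at some $v_0\in B_L$.

Suppose that $\lambda>0$. Then $\|v_0\|=1$, and the positive semidefinite form $\lambda\langle\cdot,\cdot\rangle-b$ on $L$ vanishes at $(v_0,v_0)$. Hence $Tv_0=\lambda v_0$, so $v_0\in H_0\cap H_0^\perp$, which is absurd. Therefore $\lambda=0$ and $\mu(\tilde u^2)=b(u,u)=0$. This gives $\tilde u=0$. Thus every $\varphi(x)$ is orthogonal to $H_0^\perp$, and so lies in $H_0$.
\end{proof}

\subsection{Criteria of compactness}
\subsubsection{Complete totally bounded spaces}
\begin{theorem}[$\ACE$]\label{theo:tb}
Every complete totally bounded metric space is compact and separable.
\end{theorem}
\begin{proof}
Let $X$ be such a space, non-empty, and apply Theorem~\ref{theo:embed}. Choose an ordered orthonormal basis of each $W_n$. Rational combinations of the basis vectors form a dense sequence $(h_j)_{j\in\IN}$ in $H_0$. For $n\ge1$ put
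$$O_{j,n}:=\{x\in X:\|\varphi(x)-h_j\|<1/n\}.$$
Since $\varphi[X]$ is totally bounded, for each $n$ finitely many of the sets $O_{j,n}$ cover $X$. Since $\varphi^{-1}$ is uniformly continuous, $\sup_j\diam O_{j,n}\to0$.

Let $\cG$ be a filter on $X$. Put $\cG_0:=\cG$ and $\cG_n:=\cG_{n-1}|O_{j,n}$, where $j$ is the least index for which $O_{j,n}$ is $\cG_{n-1}$-stationary. The filter $\bigcup_n\cG_n$ contains sets of arbitrarily small diameter. Its limit $c(\cG)$ is a cluster point of $\cG$, so $X$ is compact. Applying $c$ to the filter of supersets of each non-empty $O_{j,n}$ gives a point in the closure of that set. These points form a countable dense subset of $X$.
\end{proof}

\subsubsection{Cluster values of a family of functions}
\begin{proposition}[$\TB$]\label{prop:cluster}
Let $\cG$ be a filter on a set $Z$. Let $Y$ be a non-empty set of functions $Z\to[-1,1]$ which is totally bounded for the pseudometric $\rho(y,y'):=\limsup_{\cG}|y-y'|$. Then there is $c:Y\to[-1,1]$ such that, for every non-empty finite $F\subseteq Y$ and every $\delta>0$,
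\begin{equation}\label{eq:cluster}
\{z\in Z:\ |y(z)-c(y)|<\delta\text{ for all }y\in F\}\ \text{ is $\cG$-stationary.}
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:lip} and $\TB$, the space $\Lambda(Y)$ is compact. Let $C_F$ be the closed set of those $c\in\Lambda(Y)$ which satisfy \eqref{eq:cluster} for $F$ and all $\delta>0$. Since $C_{F\cup F'}\subseteq C_F\cap C_{F'}$, it is enough to show that each $C_F$ is non-empty. The image of $\cG$ in $[-1,1]^F$ has a cluster point $(t_y)_{y\in F}$, and $|t_y-t_{y'}|\le\rho(y,y')$. The function
$$y\mapsto\min\Big(1,\min_{y'\in F}\big(t_{y'}+\rho(y,y')\big)\Big)$$
belongs to $\Lambda(Y)$ and takes the value $t_y$ at each $y\in F$. So it lies in $C_F$.
\end{proof}

\begin{corollary}[$\TB$]\label{cor:kur}
Let $\cG$ be a filter on a complete metric space $X$. Suppose that, for every $\varepsilon>0$, some member of $\cG$ is covered by finitely many sets of diameter at most $\varepsilon$. Then $\cG$ has a cluster point.
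\end{corollary}
\begin{proof}
By Lemma~\ref{lem:lip}, Proposition~\ref{prop:cluster} applies to $Y=\Lambda(X)$ and yields a function $c$. For $x\in X$, put $y_x:=\min(1,d(x,\cdot))$ and $\gamma(x):=c(y_x)$. By \eqref{eq:cluster}, $\gamma$ is $1$-Lipschitz and $\gamma(x)+\gamma(x')\ge\min(1,d(x,x'))$. If the balls $B(x_i,\varepsilon)$, $i\le r$, cover a member of $\cG$, then $\min_i\gamma(x_i)\le\varepsilon$, again by \eqref{eq:cluster}. So for $0<\varepsilon<1/2$ the closed set $\{\gamma\le\varepsilon\}$ is non-empty and has diameter at most $2\varepsilon$. By completeness, some $a\in X$ satisfies $\gamma(a)\le0$. Then \eqref{eq:cluster} shows that every ball of positive radius around $a$ is stationary.
\end{proof}

\subsubsection{Morillon's criterion}
The next statement is proved from $\ACD$ in \cite[Theorem~1(i)]{Mo08}. We keep the minimal radius argument of that proof, and Corollary~\ref{cor:kur} replaces its use of countable choice.

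\begin{theorem}[$\TB$]\label{theo:crit}
Let $(X,d)$ be a complete metric space, let $a\in X$, and let $\mathcal T$ be a topology coarser than the metric topology. Let $\cC$ be a sub-basis of closed sets for $\mathcal T$ which is closed under finite intersections and contains all the balls $B(a,r)$. Assume that for all $R,\varepsilon>0$ there is $\eta\in\,]0,R[$ such that every member of $\cC$ contained in $\{x:|d(a,x)-R|\le\eta\}$ has diameter less than $\varepsilon$. Then every ball $B(a,r)$ is $\mathcal T$-compact.
\end{theorem}
\begin{proof}
Let $\mathcal A$ be a family of finite unions of members of $\cC$ which has the finite intersection property and contains a ball centred at $a$. It suffices to prove that $\bigcap\mathcal A\neq\varnothing$. Let $\cG$ be the filter generated by $\mathcal A$, and let $R$ be the infimum of the $r>0$ for which $B(a,r)$ is $\cG$-stationary. Together with the balls $B(a,r)$, $r>R$, the filter $\cG$ generates a filter $\cH$.

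We check that $\cH$ satisfies the hypothesis of Corollary~\ref{cor:kur}. This is clear if $R=0$. If $R>0$, fix $\varepsilon$ and the corresponding $\eta$. Some member $C_1\cup\dots\cup C_m$ of $\cG$, with $C_i\in\cC$, misses $B(a,R-\eta)$. The sets $C_i\cap B(a,R+\eta)$ then have diameter less than $\varepsilon$, and their union belongs to $\cH$. So $\cH$ has a cluster point for the metric topology. This point lies in every member of $\mathcal A$, since these sets are $d$-closed.
\end{proof}

\section{Ranked normed spaces}\label{sec:ranked}
No choice principle is used in this section, except in Proposition~\ref{prop:examples}(ii).

\subsection{James trees}
Let $E$ be a normed space and let $\theta>0$. A finite sequence $(x_1,\dots,x_n)$ in $B_E$, possibly empty, is \emph{$\theta$-separated} if
$$\dist\big(\conv\{x_1,\dots,x_k\},\conv\{x_{k+1},\dots,x_n\}\big)\ge\theta\qquad(1\le k<n).$$
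An infinite sequence is $\theta$-separated if all its initial segments are. James \cite{Ja64} proved, with choice, that a Banach space is reflexive exactly when it has no infinite $\theta$-separated sequence for any $\theta>0$.

\begin{definition}\label{def:ranked}
The space $E$ is \emph{ranked} if, for every $\theta>0$, every non-empty set $\cS$ of finite $\theta$-separated sequences has a member with no proper extension in $\cS$.
\end{definition}

Equivalently, each tree of finite $\theta$-separated sequences has an ordinal rank. With choice, these ranks give the James index studied by Causey \cite{Ca}.

\begin{proposition}\label{prop:examples}
Let $E$ be a normed space.
\begin{enumerate}[(i)]
\item If for each $\theta>0$ the $\theta$-separated sequences have bounded length, then $E$ is ranked. This is the case if $E$ has an equivalent uniformly convex norm.
\item With $\DC$, the space $E$ is ranked if and only if it has no infinite $\theta$-separated sequence for any $\theta>0$.
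\end{enumerate}
\end{proposition}
\begin{proof}
Item (ii) and the first assertion of (i) are immediate. The condition in (i), which is one of James's criteria of super-reflexivity \cite{Ja72}, is unchanged by passing to an equivalent norm. So assume that $E$ is uniformly convex; we recall the usual argument. There is $\delta\in\,]0,1[$ such that $\|x\|,\|y\|\le r\le1$ and $\|x-y\|\ge\theta$ imply $\|(x+y)/2\|\le(1-\delta)r$. By induction on $j$, the average of $2^j$ consecutive terms of a $\theta$-separated sequence has norm at most $(1-\delta)^j$. If the sequence has at least $2^{j+1}$ terms, two such averages are at distance at least $\theta$. Hence $\theta\le2(1-\delta)^j$, which bounds $j$.
\end{proof}

We shall obtain separated sequences from triangular systems. If $x_1,\dots,x_n\in B_E$ and $f_1,\dots,f_n\in B_{E'}$ satisfy
\begin{equation}\label{eq:tri}
|f_k(x_j)|<\theta\quad(j<k),\qquad f_k(x_j)>2\theta\quad(j\ge k),
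\end{equation}
then $(x_1,\dots,x_n)$ is $\theta$-separated: for the cut after $x_k$, apply $f_{k+1}$.

\subsection{Fine filters}
\subsubsection{Representations}
A \emph{representation} of a normed space $N$ consists of a set $Z$, a filter $\cG_0$ on $Z$, and functions $\hat x:Z\to\IR$ for $x\in N$, subject to two conditions. First, $|\hat x|\le\|x\|$. Second, for all $x,y\in N$ and $s,t\in\IR$, the equality $\widehat{sx+ty}=s\hat x+t\hat y$ holds on some member of $\cG_0$. To a normed space $E$ we attach two representations.
\begin{itemize}
\item[(R1)] $N=E'$, $Z=B_E$, $\cG_0=\{Z\}$ and $\hat f(z)=f(z)$.
\item[(R2)] $N=E$, and $Z$ is the set of pairs $(F,f)$, where $F$ is a finite-dimensional subspace of $E$ and $f\in B_{F'}$. We put $\hat x(F,f)=f(x)$ if $x\in F$, and $\hat x(F,f)=0$ otherwise. The filter $\cG_0$ is generated by the sets $\{(F,f)\in Z:F_0\subseteq F\}$, where $F_0$ is finite-dimensional.
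\end{itemize}

Fix a representation. All filters on $Z$ are assumed to contain $\cG_0$. For such a filter $\cG$, the functional $q_{\cG}(x):=\limsup_{\cG}\hat x$ is sublinear on $N$. Its associated seminorm is $|x|_{\cG}:=\limsup_{\cG}|\hat x|$, which decreases as $\cG$ grows.

\begin{definition}
Let $\varepsilon>0$. The filter $\cG$ is \emph{$\varepsilon$-fine} if $B_N$ is a finite union of sets of $|\cdot|_{\cG}$-diameter at most $\varepsilon$. It is \emph{fine} if it is $\varepsilon$-fine for every $\varepsilon>0$, that is, if $B_N$ is totally bounded for $|\cdot|_{\cG}$. It is \emph{$\varepsilon$-perfect} if there is no $\cG$-stationary set $S$ for which $\cG|S$ is $\varepsilon$-fine.
\end{definition}

\subsubsection{A derivation}
The following lemma adapts to filters the derivations of Cantor-Bendixson and Szlenk \cite{Sz}.

\begin{lemma}\label{lem:deriv}
For every filter $\cG$ and every $\varepsilon>0$, there is a filter $\cH\supseteq\cG$ which is $\varepsilon$-fine or $\varepsilon$-perfect, and which is definable from $\cG$, $\varepsilon$ and the representation.
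\end{lemma}
\begin{proof}
Suppose that $\cG$ is neither $\varepsilon$-fine nor $\varepsilon$-perfect. Call $S$ \emph{small} if it is $\cG$-stationary and $\cG|S$ is $\varepsilon$-fine. No finite union $S_1\cup\dots\cup S_r$ of small sets belongs to $\cG$. Otherwise we would have $|x|_{\cG}=\max_i|x|_{\cG|S_i}$, and a common refinement of the $r$ covers of $B_N$ would make $\cG$ $\varepsilon$-fine. So $\cG$ and the complements of all small sets generate a filter $\cG'$. It strictly contains $\cG$, because there is a small set.

Iterate $\cG\mapsto\cG'$ transfinitely, taking unions at limit stages, as long as the current filter is neither $\varepsilon$-fine nor $\varepsilon$-perfect. The filters obtained are distinct subsets of $\mathcal P(Z)$, so the process stops by Hartogs' theorem. Let $\cH$ be the last filter.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\theta>0$, let $\cH$ be a filter which is not $8\theta$-fine, and let $\cH_1,\dots,\cH_n$ be filters $(n\ge0)$. Then there is $x\in B_N$ such that $\{\hat x>2\theta\}$ is $\cH$-stationary and $\{|\hat x|<\theta\}$ is $\cH_i$-stationary for each $i$.
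\end{lemma}
\begin{proof}
Partition $[-1,1]$ into $r$ intervals of length at most $\theta$, and fix $m>r^n$. Finitely many $|\cdot|_{\cH}$-balls of radius $4\theta$ cannot cover $B_N$. So there are $y_1,\dots,y_m\in B_N$ with $|y_a-y_b|_{\cH}>4\theta$ for $a\ne b$.

Partition $Z$ into finitely many cells, according to the intervals containing $\hat y_1(z),\dots,\hat y_m(z)$. For each $i$, choose an $\cH_i$-stationary cell $Q_i$. Since $m>r^n$, there are $a\ne b$ such that, for every $i$, the functions $\hat y_a$ and $\hat y_b$ map $Q_i$ into the same interval. Put $x:=(y_a-y_b)/2$. Then $|x|_{\cH}>2\theta$, and after exchanging $a$ and $b$ if necessary, $q_{\cH}(x)>2\theta$. So $\{\hat x>2\theta\}$ is $\cH$-stationary. Finally, $|\hat x|\le\theta/2$ on the intersection of $Q_i$ with a member of $\cG_0$, and this intersection is $\cH_i$-stationary.
\end{proof}

\subsubsection{Refinement in a ranked space}
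The next proposition plays the role that the fragmentability of weakly compact sets \cite{Na} plays in the presence of choice.

\begin{proposition}\label{prop:fine}
Let $E$ be a ranked normed space. In each of the representations {\rm(R1)} and {\rm(R2)}, every filter $\cG$ is contained in a fine filter definable from $E$ and $\cG$.
\end{proposition}
\begin{proof}
It suffices to show that no filter is $\varepsilon$-perfect, for any $\varepsilon>0$. Indeed, we then apply Lemma~\ref{lem:deriv} successively with $\varepsilon=1,\frac12,\frac13,\dots$ and take the union of the resulting filters. So suppose that $\cH$ is $8\theta$-perfect. In each case we define a set $\cS$ of $\theta$-separated sequences which contains the empty sequence and in which every member has a proper extension. This contradicts Definition~\ref{def:ranked}.

\emph{Case} (R1). Let $\cS$ consist of the sequences $(x_1,\dots,x_n)$ in $B_E$ for which there are $f_1,\dots,f_n\in B_{E'}$ satisfying \eqref{eq:tri} and such that
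$$P:=\{z\in B_E: f_k(z)>2\theta\text{ for all }k\le n\}$$
is $\cH$-stationary. Given such a sequence, $\cH|P$ is not $8\theta$-fine. Apply Lemma~\ref{lem:split} to $\cH|P$ and to the principal ultrafilters at $x_1,\dots,x_n$. We get $f_{n+1}\in B_{E'}$ such that $|f_{n+1}(x_j)|<\theta$ for $j\le n$ and $P\cap\{f_{n+1}>2\theta\}$ is $\cH$-stationary. Any point $x_{n+1}$ of this last set extends the sequence within $\cS$.

\emph{Case} (R2). Let $\cS$ consist of the sequences $(x_1,\dots,x_n)$ in $B_E$ such that, for each $k=0,\dots,n$, the set
$$P_k:=\{z\in Z:\ \hat x_j(z)>2\theta\text{ for }j\le k,\ \ |\hat x_j(z)|<\theta\text{ for }k<j\le n\}$$
is $\cH$-stationary. Since $\cG_0\subseteq\cH$, each $P_k$ contains a pair $(F,f)$ with $x_1,\dots,x_n\in F$. The form $f$ shows that the two convex hulls at the cut after $x_k$ are at distance at least $\theta$. So the sequence is $\theta$-separated.

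To extend it, apply Lemma~\ref{lem:split} to $\cH|P_n$, which is not $8\theta$-fine, and to the filters $\cH|P_0,\dots,\cH|P_n$. We get $x_{n+1}\in B_E$ such that the sets
$$P_k\cap\{|\hat x_{n+1}|<\theta\}\quad(0\le k\le n)\qquad\text{and}\qquad P_n\cap\{\hat x_{n+1}>2\theta\}$$
are all $\cH$-stationary. These are exactly the $n+2$ sets attached to $(x_1,\dots,x_{n+1})$, which therefore belongs to $\cS$.
\end{proof}

\subsection{Hahn-Banach and reflexivity in $\ZF$}\label{subsec:HB}
The ball $B_E$ is \emph{convex-compact} if every family of closed convex subsets of $B_E$ with the finite intersection property has a common point in $B_E$. It is \emph{closely convex-compact} if some function assigns a common point to each such family. For uniformly convex Banach spaces, item (iii) below is \cite[Theorem~4]{Mo08}.

\begin{theorem}\label{theo:HB}
Let $E$ be a ranked normed space, for instance a uniformly convex one.
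\begin{enumerate}[(i)]
\item The space $E$ has the CHB property, and its convex topology is its weak topology.
\item If $E$ is complete, the canonical map $E\to E''$ is a surjective isometry.
\item If $E$ is complete, then $B_E$ is closely convex-compact.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) We first show that every continuous sublinear functional $p$ has a linear minorant. After scaling, $p\le\|\cdot\|$. In (R2), the sets
$$\{(F,f)\in Z:\ F_0\subseteq F,\ f\le p_{\restriction F}\},\qquad F_0\text{ finite-dimensional},$$
are non-empty and generate a filter $\cG\supseteq\cG_0$ with $q_{\cG}\le p$. Let $\cH\supseteq\cG$ be fine. Lemma~\ref{lem:minorant}, with $V=E$ and $Y=B_E$, gives a linear form dominated by $q_{\cH}\le q_{\cG}\le p$.

Now let $g$ be a linear form dominated by $p$ on a subspace $M$, and put $p_1(x):=\inf_{m\in M}(p(x+m)-g(m))$. This functional is sublinear, with $-p(-x)\le p_1(x)\le p(x)$, so it is continuous. Since $p_1\le g$ on $M$, any linear minorant of $p_1$ extends $g$. This proves the CHB property.

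Let $C$ be a non-empty closed convex set, let $a\notin C$, and put $\delta:=\dist(a,C)$. The functional
$$p_2(x):=\inf\{\|x+t(c-a)\|-t\delta:\ t\ge0,\ c\in C\}$$
is sublinear and satisfies $|p_2(x)|\le\|x\|$. Also $p_2(a-c)\le-\delta$ for $c\in C$. A linear minorant of $p_2$ thus separates $a$ strictly from $C$. Hence $C$ is an intersection of closed half-spaces, and the two topologies agree.

(ii) We follow James's argument \cite{Ja64}. By (i) the canonical map is an isometry, so we may regard $E$ as a closed subspace of $E''$. If $E\neq E''$, there are $\xi\in B_{E''}$ and $\theta>0$ with $\dist(\xi,E)>3\theta$. We make two observations.

First, for every finite-dimensional $F\subseteq E$, some $f\in B_{E'}$ vanishes on $F$ and satisfies $\xi(f)>3\theta$. Indeed, the annihilator $F^\perp$ has finite codimension in $E'$, so $\xi_{\restriction F^\perp}$ has an extension $\xi_1\in E''$ of the same norm. As $\xi-\xi_1$ vanishes on $F^\perp$, it belongs to $F$. Hence $\|\xi_{\restriction F^\perp}\|=\|\xi_1\|>3\theta$.

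Second, for $f_1,\dots,f_n\in E'$, the point $(\xi(f_k))_k$ lies in the closure of $\{(f_k(x))_k:x\in B_E\}$. Otherwise, separation in $\IR^n$ would give a linear combination $f$ of the $f_k$ with $\xi(f)>\|f\|$.

Let $\cS$ consist of the sequences $(x_1,\dots,x_n)$ in $B_E$ which satisfy \eqref{eq:tri} for some $f_1,\dots,f_n\in B_{E'}$ with $\xi(f_k)>3\theta$. For any member of $\cS$, the first observation supplies $f_{n+1}$, and the second then supplies $x_{n+1}$. So every member has a proper extension in $\cS$, contrary to $E$ being ranked.

(iii) Let $(C_i)_{i\in I}$ be a family of closed convex subsets of $B_E$ with the finite intersection property. It generates a filter on $B_E$. Let $\cH$ be the fine refinement given by Proposition~\ref{prop:fine} for (R1). Lemma~\ref{lem:minorant}, with $V=E'$ and $Y=B_{E'}$, gives a linear form $\xi\le q_{\cH}$. Then $\xi\in B_{E''}$, so by (ii) it is the evaluation at a point $a\in B_E$. For all $i\in I$ and $f\in E'$ we have $f(a)\le q_{\cH}(f)\le\sup_{C_i}f$. As $C_i$ is an intersection of closed half-spaces, $a\in C_i$. The point $a$ is definable from $E$ and the family.
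\end{proof}

\begin{remark}
For ranked spaces, Theorem~\ref{theo:HB}(i) answers \cite[Question~1]{Mo08}: the convex topology is a Hausdorff locally convex vector topology.
\end{remark}

\section{Weak compactness of the unit ball}
\subsection{Equivalent forms of $\AUc$}\label{subsec:main}
\begin{theorem}\label{theo:main}
In $\ZF$, the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\ACE$.
\item $\MCS$: every compact metric space is separable.
\item $\TB$: every complete totally bounded metric space is compact.
\item Morillon's criterion, that is, the statement of Theorem~\ref{theo:crit}.
\item The closed unit ball of every ranked Banach space is weakly compact.
\item $\AUc$.
\item $\AH$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{theo:tb} gives (i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii). Theorem~\ref{theo:crit} gives (iii)$\Rightarrow$(iv).

(iv)$\Rightarrow$(vi). As in \cite{Mo08}, take for $\cC$ the closed convex sets and take $a=0$. If a convex set lies in $\{x:R-\eta\le\|x\|\le R+\eta\}$, then so do the midpoints of its points. By uniform convexity, the diameters of such sets tend to $0$ with $\eta$, uniformly.

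(iii)$\Rightarrow$(v). Let $E$ be a ranked Banach space and let $\cG$ be a filter on $B_E$. By Proposition~\ref{prop:fine} for (R1), $\cG$ is contained in a fine filter $\cH$. So Proposition~\ref{prop:cluster} applies to $\cH$ and $Y=B_{E'}$, and yields $c:B_{E'}\to[-1,1]$. By \eqref{eq:cluster}, we have $c(sf+tg)=sc(f)+tc(g)$ whenever $f$, $g$ and $sf+tg$ lie in $B_{E'}$. Hence $c$ is the restriction of an element of $B_{E''}$. By Theorem~\ref{theo:HB}(ii), it is the evaluation at some $a\in B_E$. Now \eqref{eq:cluster} says that $a$ is a weak cluster point of $\cH$, and therefore of $\cG$.

(v)$\Rightarrow$(vi) follows from Proposition~\ref{prop:examples}(i) and Theorem~\ref{theo:HB}(i).

(vi)$\Rightarrow$(vii) holds because Hilbert spaces are uniformly convex and the weak topology is contained in the convex topology.

It remains to derive (i) from (vii) and from (ii). Let $(W_n)_{n\in\IN}$ be Euclidean spaces. We may assume that each $d_n:=\dim W_n$ is positive. In the Euclidean space $V_n:=W_n^{d_n}$, let
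$$X_n:=\{2^{-n-1}d_n^{-1/2}(e_1,\dots,e_{d_n}):\ (e_i)\text{ is an orthonormal basis of }W_n\}.$$
This set is non-empty and compact, and its points have norm $2^{-n-1}$. We need an element of $\prod_nX_n$.

Let $H$ be the $\ell^2$-sum of the spaces $V_n$. It is complete. Indeed, a Cauchy filter converges coordinatewise to some $x$. If a member $A$ of the filter has diameter at most $\varepsilon$, then $\sum_{n\le m}\|y_n-x_n\|^2\le\varepsilon^2$ for all $y\in A$ and all $m$. So $x\in H$, and the filter converges to $x$ in norm.

(vii)$\Rightarrow$(i). We adapt the argument used for finite sets in \cite{FoMo} and \cite[Theorem~3(iii)]{Mo08}. The sets $\{x\in B_H:x_n\in X_n\}$ are weakly closed, since $V_n$ is finite-dimensional. They have the finite intersection property, since $\sum_n4^{-n-1}\le1$. A common point is an element of $\prod_nX_n$.

(ii)$\Rightarrow$(i). Regard each $V_n$ as a subspace of $H$, and let $X:=\{0\}\cup\bigcup_nX_n$. Every neighbourhood of $0$ contains all but finitely many $X_n$, so $X$ is compact in norm. Each $X_n$ is open in $X$. Given a dense sequence in $X$, select for each $n$ its first term lying in $X_n$.
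\end{proof}

\subsection{The place of $\AUc$ among the forms of choice}
\begin{corollary}\label{cor:indep}
In $\ZF$, $\AH$ implies $\AUc$. If $\ZF$ is consistent, neither of the implications
$$\ACD\Rightarrow\ACE\Rightarrow\ACDF$$
can be reversed in $\ZF$, and $\AHb$ does not imply $\AH$.
\end{corollary}
\begin{proof}
By Theorem~\ref{theo:main}, the statements $\ACE$, $\AUc$, $\AH$ and $\MCS$ are equivalent. They imply $\AHb$, which is equivalent to $\ACDF$ \cite{Mo10}. They follow from $\BPI$, which does not imply $\ACD$. Finally, $\ACDF$ does not imply $\MCS$ \cite[Proposition~5.1]{KTW}.
\end{proof}

\begin{question}
Suppose that one can choose a unit vector in each term of any sequence of non-zero Euclidean spaces. Does $\ACE$ follow?
\end{question}

\subsection{Ranks and $\DC$}
Morillon \cite{Mo05} proved James's sequential characterization of compactness of the ball in $\ZF+\DC$, using a variant of the separated sequences above. Our results give such a characterization together with the Hahn-Banach property.

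\begin{corollary}[$\DC$]
For a Banach space $E$, the following are equivalent: $E$ is ranked; $B_E$ is compact in the convex topology; $B_E$ is convex-compact; $E$ has no infinite $\theta$-separated sequence for any $\theta>0$. When they hold, $E$ has the CHB property.
\end{corollary}
\begin{proof}
The first condition implies the second and the CHB property, by Theorems~\ref{theo:HB} and~\ref{theo:main}. The second clearly implies the third, and the fourth implies the first by Proposition~\ref{prop:examples}(ii). Suppose that $B_E$ is convex-compact and that $(x_j)_{j\ge1}$ is $\theta$-separated. Some point $a$ lies in all the sets $\overline{\conv}\{x_j:j>k\}$, $k\ge0$. Then $\dist(a,\conv\{x_1,\dots,x_k\})$ is at least $\theta$ for every $k\ge1$, and yet tends to $0$. This is impossible.
\end{proof}

\begin{remark}
In Theorem~\ref{theo:main}(v), ``ranked'' cannot be weakened to the absence of infinite separated sequences. The obstruction comes from Dedekind-finite sets, as in \cite{Mo05}. Cohen's first model satisfies $\BPI$, hence $\ACE$, and has an infinite Dedekind-finite set $D\subseteq\IR$ (see \cite{HoRu}). A countable union of finite subsets of $D$ is countable, hence finite. So every vector of $\ell^1(D)$ has finite support, and every sequence of vectors lies in a finite-dimensional subspace. In particular there is no infinite $\theta$-separated sequence. However, the weakly closed sets
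$$\Big\{x\in B_{\ell^1(D)}:\ \sum_{i\in D}x_i=1,\ x_{\restriction F}=0\Big\},\qquad F\subseteq D\text{ finite},$$
have the finite intersection property and no common point.
\end{remark}

\begin{question}
Is it provable in $\ZF$ that a Banach space whose closed unit ball is compact in the convex topology has the CHB property?
\end{question}

\end{document}
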